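\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\GL}{\operatorname{GL}\nolimits}
\newcommand{\Mat}{\operatorname{Mat}\nolimits}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title{Generic cohomology classes and wild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the wildness criterion of Bergh and Solberg,
using neither support varieties nor Crawley-Boevey's theorem on tame
algebras. The argument shows that a finite dimensional algebra over an
algebraically closed field is wild as soon as the $\Ext$-algebra of
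some module contains a polynomial ring in three homogeneous variables
of positive degree. Selfinjectivity and finite generation of
cohomology are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fast growth of cohomology tends to force wild representation type.
Rickard stated in \cite{Rickard} that a selfinjective algebra having a
module of complexity at least three is wild, but his proof relies on a
test for wildness which turned out to be false (cf.\
\cite{Farnsteiner}). Farnsteiner recovered the statement for blocks of
finite group schemes. Bergh and Solberg then showed in
\cite[Theorem 4.1]{BerghSolberg} that a selfinjective algebra is wild
if the $\Ext$-algebra of some module has rate of growth at least three
and is finite over a commutative Noetherian graded subalgebra. There
are related criteria in terms of Hopf algebra cohomology, Hochschild
cohomology and the cohomology of finite tensor categories (cf.\
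\cite{FW1}, \cite{FW2}, \cite{BEPW}).

The proofs of these criteria all follow Farnsteiner's plan. One
attaches modules of the kind introduced by Carlson \cite{Carlson} to a
pencil $x+\alpha y$ of cohomology classes and computes their support
varieties. From these modules one extracts infinitely many
indecomposable summands of bounded dimension and complexity at least
two. One then applies \cite[Theorem D]{Crawley}, a deep result proved
by means of bocses: over a tame algebra, the Auslander-Reiten
translate fixes almost all indecomposable modules of each dimension.

In this paper, we argue directly from the definition of tameness. We
replace the pencil by the single class $x+sy+tz$, where $s$ and $t$
are indeterminates adjoined to the ground field. If the algebra is not
wild, then the module attached to this class splits into summands,
each of which depends on only one parameter. The cohomology of the
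module shows that some summand must depend on both $s$ and $t$. Apart
from basic homological algebra, the only results we quote are
Chevalley's theorem on constructible sets, the Nullstellensatz and
Noether normalization.

The module we use is the one from the proof of
\cite[Theorem 4.1]{BerghSolberg}, formed over a larger field.
Enlarging the field to obtain generic points is a familiar device in
modular representation theory (cf.\ \cite{BCR}). Our first lemma is
also known: it is a result of Kasjan, which Scavia quotes and uses to
bound the essential dimension of modules over tame algebras (cf.\
\cite[proof of Proposition 5.2]{Scavia}). We include a proof. What is
new, as far as we know, is the use of Lemma \ref{torsion} to combine
these ideas, and the resulting Theorem \ref{polynomial}. The latter
gives the criterion of Bergh and Solberg for all finite dimensional
algebras. It does not decide Rickard's original statement.

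\section{Fields of definition}

We fix an algebraically closed field $k$ and a finite dimensional
$k$-algebra $\La$. Given a field extension $F$ of $k$ and a
$\La$-module $M$, we write $\La_F = F \otimes_k \La$ and $M_F = F
\otimes_k M$. Modules over $\La_F$ are always finite dimensional left
modules.

A \emph{one-parameter family} of dimension $n$ is a $k$-algebra
homomorphism $\rho \colon \La \to \Mat_n(k[T])$, or equivalently a
$\La$-$k[T]$-bimodule with a $k[T]$-basis of $n$ elements.
Substituting $\lambda \in F$ for $T$ gives a $\La_F$-module
$\rho(\lambda)$. The algebra $\La$ is of \emph{finite or tame
representation type} if, for each $n$, there are finitely many such
families whose members $\rho(\lambda)$, for $\lambda \in k$, include
all the indecomposable $\La$-modules of dimension $n$ up to
isomorphism. Allowing finitely many exceptions makes no difference,
since we may add constant families. As in \cite{BerghSolberg}, we call
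$\La$ \emph{wild} if it is not of finite or tame type. By Drozd's
theorem \cite{Drozd} this agrees with the definition in terms of
$k\langle a,b \rangle$-modules.

Now let $s$ and $t$ be indeterminates, and let $L$ be an algebraic
closure of $k(s,t)$. The first lemma says that the one-parameter
families still account for all modules over $L$.

\begin{lemma}\label{descent}
If $\La$ is not wild, then every $\La_L$-module is a finite direct sum
of modules of the form $L \otimes_F U$, where $F = k(\lambda)$ for
some $\lambda \in L$ depending on the summand, and $U$ is a
$\La_F$-module.
\end{lemma}

\begin{proof}
Let $X$ be a $\La_L$-module of dimension $n$, viewed as an $L$-point
of the affine $k$-scheme $Y$ of algebra homomorphisms $\La \to
\Mat_n$. Choose finitely many families containing all the
indecomposable $\La$-modules of dimension at most $n$. Each sequence
$\rho_1, \dots, \rho_r$ of these whose dimensions add up to $n$
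defines a morphism
$$\GL_n \times \mathbb{A}^r \to Y, \qquad
(g, \lambda_1, \dots, \lambda_r) \mapsto
g \bigl( \rho_1(\lambda_1) \oplus \cdots \oplus \rho_r(\lambda_r)
\bigr) g^{-1}.$$
The union of the images of these finitely many morphisms contains all
the closed points of $Y$. It is constructible by Chevalley's theorem
\cite[1.8.4]{EGA}, and so it is all of $Y$. Hence one of the morphisms
has a nonempty fiber over $X$, and by the Nullstellensatz this fiber
has an $L$-point. Thus $X \simeq \rho_1(\lambda_1) \oplus \cdots
\oplus \rho_r(\lambda_r)$ with $\lambda_i \in L$, and
$\rho_i(\lambda_i)$ is defined over $k(\lambda_i)$.
\end{proof}

Next, consider the polynomial ring $R = L[x,y,z]$ and the linear form
$$\eta = x+sy+tz,$$
which generates a prime ideal $(\eta)$ of $R$. The second lemma shows
that this ideal cannot be the annihilator of an element in a module
defined with one parameter. No finiteness is assumed.

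\begin{lemma}\label{torsion}
Let $W$ be a finite direct sum of $R$-modules of the form $L \otimes_F
V$, where $F = k(\lambda)$ for some $\lambda \in L$ depending on the
summand, and $V$ is an $F[x,y,z]$-module. If $w \in W$ and $\eta w =
0$, then $fw=0$ for some $f \in R \setminus (\eta)$.
\end{lemma}

\begin{proof}
Since $(\eta)$ is prime, it suffices to treat a single summand $W = L
\otimes_F V$. Put $S = F[x,y,z] \setminus \{ 0 \}$. Then $S^{-1}V$ is
a vector space over $F(x,y,z)$, so $S^{-1}W$ is free over the domain
$S^{-1}R$. Therefore $w$ vanishes in $S^{-1}W$, that is, $fw=0$ for
some $f \in S$.

Suppose $\eta$ divides $f$. As $k$ is infinite, there are two linearly
independent pairs $(b,c) \in k^2$ for which $f(x,b,c) \in F[x]$ is
nonzero. For each of them $-(bs+ct)$ is a root of $f(x,b,c)$. Then
both $s$ and $t$ are algebraic over $k(\lambda)$, which is impossible.
\end{proof}

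\section{Polynomial subalgebras and wildness}

We write Yoneda products as compositions, so that $\Ext_{\La}^*(X,M)$
is a left module over $\Ext_{\La}^*(M,M)$. For a field $k \subseteq F
\subseteq L$ and a $\La_F$-module $U$, extending scalars in a
projective resolution of $U$ gives an isomorphism
\begin{equation*}\label{basechange}
\Ext_{\La_L}^*(L \otimes_F U, M_L) \simeq
L \otimes_F \Ext_{\La_F}^*(U,M_F)
\tag{$\dagger$}
\end{equation*}
compatible with Yoneda products. The main result now follows by
applying Lemma \ref{torsion} twice, first to a left module and then to
a right module.

\begin{theorem}\label{polynomial}
Suppose that for some $\La$-module $M$, the algebra
$\Ext_{\La}^*(M,M)$ contains a polynomial ring $k[x,y,z]$ with $x,y,z$
homogeneous of positive degrees. Then $\La$ is wild.
\end{theorem}

\begin{proof}
Replacing $x,y,z$ by suitable powers, we may assume that they have the
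same degree $d$. The algebra
$$E = \Ext_{\La_L}^*(M_L,M_L) = L \otimes_k \Ext_{\La}^*(M,M)$$
contains $R = L[x,y,z]$, and $\eta = x+sy+tz$ is represented by a
short exact sequence
$$0 \to M_L \to K \to \Omega^{d-1}(M_L) \to 0.$$
Apply $\Ext_{\La_L}^*(-,M_L)$, and identify
$\Ext_{\La_L}^{n+1}(\Omega^{d-1}(M_L),M_L)$ with $E^{n+d}$ for $n \ge
0$. The connecting map is right multiplication by $\eta$ up to sign,
so we obtain an exact sequence of left $E$-modules
$$E \xrightarrow{\ \cdot \eta\ } E^{\ge d} \xrightarrow{\ \pi\ }
\Ext_{\La_L}^*(K,M_L).$$

Suppose $\La$ is not wild. By Lemma \ref{descent} and
\eqref{basechange}, the left $R$-module $\Ext_{\La_L}^*(K,M_L)$ is of
the form considered in Lemma \ref{torsion}. Since $\eta \pi(y) =
\pi(y \eta) = 0$, there is an $f \in R \setminus (\eta)$ with $f
\pi(y) = 0$. By exactness,
$$fy = e \eta \quad \text{for some } e \in E.$$
In particular, $\eta$ annihilates the class of $e$ in the right
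$R$-module
$$E/R = L \otimes_k \bigl( \Ext_{\La}^*(M,M) / k[x,y,z] \bigr).$$
Lemma \ref{torsion}, now with $F=k$, gives a $g \in R \setminus
(\eta)$ such that $eg \in R$. Then
$$fyg = e \eta g = (eg) \eta$$
belongs to the prime ideal $(\eta)$ of $R$, although none of $f,y,g$
does. This contradiction shows that $\La$ is wild.
\end{proof}

For $\La$-modules $X$ and $Y$, let $\cx(X,Y)$ be the infimum of the
integers $c \ge 0$ for which $\dim_k \Ext_{\La}^n(X,Y) = O(n^{c-1})$.
When $\La$ is selfinjective, the following is
\cite[Theorem 4.1]{BerghSolberg}. The subalgebra $H$ need not be
central, and it may act on either side.

\begin{theorem}\label{criterion}
Let $M$ be a $\La$-module such that
\begin{itemize}
\item[(i)] $\cx(M,M) \ge 3$,
\item[(ii)] $\Ext_{\La}^*(M,M)$ is finitely generated as a module over
some commutative Noetherian graded subalgebra $H$.
\end{itemize}
Then $\La$ is wild.
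\end{theorem}

\begin{proof}
Since $H$ is Noetherian, it is generated as an $H_0$-algebra by
finitely many homogeneous elements of positive degree. As $H_0$ is
finite dimensional, $H$ is a finite module over the $k$-algebra
generated by these elements. By graded Noether normalization
\cite[Theorem 1.5.17]{BrunsHerzog}, that algebra is in turn finite
over a polynomial subring $k[x_1, \dots, x_c]$ with the $x_i$
homogeneous of positive degrees. Hence every finitely generated graded
$H$-module has dimension $O(n^{c-1})$ in degree $n$. Now (i) and (ii)
give $c \ge 3$, and Theorem \ref{polynomial} applies.
\end{proof}

The last step works equally well for any other finitely generated
graded $H$-module, and this gives the following. Taking $N = \La /
\rad \La$, we recover \cite[Corollaries 4.2 and 4.3]{BerghSolberg},
again without selfinjectivity.

\begin{corollary}
Let $M$ and $N$ be $\La$-modules, and $H$ a commutative Noetherian
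graded subalgebra of $\Ext_{\La}^*(M,M)$. Suppose that the $H$-module
$\Ext_{\La}^*(M,N)$ is finitely generated and $\cx(M,N) \ge 3$, or
that the $H$-module $\Ext_{\La}^*(N,M)$ is finitely generated and
$\cx(N,M) \ge 3$. Then $\La$ is wild.
\end{corollary}

Two well known tame algebras show the limits of these results.

\begin{example}
Over $k[a,b]/(a^2,b^2)$, the $\Ext$-algebra of the simple module is
finite over a polynomial ring in two variables of degree two. Thus
three cannot be lowered to two in either theorem. Over
$k[a,b]/(a,b)^2$, the $\Ext$-algebra of the simple module is free on
two generators, and so it grows exponentially. Thus, for algebras that
are not selfinjective, condition (i) of Theorem \ref{criterion} does
not imply wildness by itself.
\end{example}

\end{document}
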